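\documentclass[leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\k}{\mathfrak{k}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\p}[1]{\mathsf{#1}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title[Ricci flow on three-summands flag manifolds]{An elementary classification of the projected Ricci flow on three-isotropy-summands flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grama, Martins, Patr\~ao, Seco and Speran\c{c}a described the phase portraits, topological equivalence classes and Gromov--Hausdorff limits of the projected Ricci flow on flag manifolds with three isotropy summands. We give a short proof of this classification that can be checked by hand. All flows of Type II are instances of one replicator equation. Those of Type I form a one-parameter family whose separatrices are controlled by two transversal lines.

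One of these lines also shows that the classification needs a correction: the flow of $G_2/U(2)$ is not topologically equivalent to the other six flows of Type I. We determine its phase portrait.
\end{abstract}

\maketitle

\section{Introduction}

On a homogeneous space, Hamilton's Ricci flow \cite{hamilton} reduces to an ordinary differential equation. If $\F=G/K$ is a flag manifold with three isotropy summands, its invariant metrics up to scale fill the interior of the triangle
\[
\T=\{(x_1,x_2,x_3):\ x_i\ge 0,\ x_1+x_2+x_3=1\},
\]
and after a change of time the equation extends to the boundary. The result is the \emph{projected Ricci flow} of Grama, Martins, Patr\~ao, Seco and Speran\c{c}a \cite{gmpss}.

Kimura \cite{kimura} divided these manifolds into two classes, called Type I and Type II, and counted their invariant Einstein metrics. The stability of these metrics was studied in \cite{ac1,ac2} for Type I and, within the larger class of generalized Wallach spaces, in \cite{aans} for Type II. The global picture is the content of \cite[Theorems 1 and 2]{gmpss}. It is obtained there family by family, from symbolic and numerical computer calculations, together with a collapsing theorem proved by sub-Riemannian and length-space methods. Here we treat each type at once and use none of these tools. We do not need Kimura's count or the earlier stability results either.

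With the labels of \cite{gmpss}, the vertices of $\T$ are $\p Q=(1,0,0)$, $\p P=(0,1,0)$, $\p O=(0,0,1)$, and $\p K,\p M,\p L$ are the midpoints of the edges $x_1=0$, $x_2=0$, $x_3=0$. The notation $a,b\to e\to c,d$ means that the stable separatrices of the saddle $e$ come from $a$ and $b$ and the unstable ones go to $c$ and $d$. A \emph{topological equivalence} is a homeomorphism of the closed triangle that maps oriented orbits to oriented orbits. Collapses are in the Gromov--Hausdorff sense.

\begin{maintheorem}[Section \ref{sec:II}]\label{thm:II}
The projected Ricci flows of all flag manifolds of Type II are topologically equivalent. The non-K\"ahler Einstein metric $\p N$ and the vertices are repellers, the midpoints are attractors, and the three K\"ahler--Einstein metrics $\p R,\p S,\p T$ are hyperbolic saddles, with
\[
\p O,\p N\to\p R\to\p K,\p M,\qquad
\p Q,\p N\to\p S\to\p L,\p M,\qquad
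\p P,\p N\to\p T\to\p K,\p L .
\]
There are no other equilibria. The separatrices cut $\T$ into nine regions, and in each region all orbits run from its repeller to its attractor.

As $t\to+\infty$, an orbit of metrics converges to an Einstein metric or collapses $\F$ to a symmetric space with a normal metric. As $t\to-\infty$, it converges to an Einstein metric or collapses $\F$ to a point.
\end{maintheorem}

\begin{figure}[ht]
\centering
\newcommand{\frameT}{%
\coordinate (O) at (0,0);\coordinate (Q) at (4,0);\coordinate (P) at (0,4);
\coordinate (L) at (2,2);\coordinate (M) at (2,0);
\foreach \v/\w in {O/below,Q/below,P/left,L/above right,M/below}
{\fill (\v) circle (1.6pt);\node[\w] at (\v) {$\p{\v}$};}}
\tikzset{every picture/.style={scale=0.78,>=stealth,font=\scriptsize},
orb/.style={->,shorten >=2pt}}
\begin{tikzpicture}
\frameT
\coordinate (K) at (0,2);\coordinate (R) at (1,1);\coordinate (S) at (2,1);
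\coordinate (T) at (1,2);\coordinate (N) at (1.35,1.35);
\foreach \v/\w in {K/left,R/left,S/above right,T/above right,N/above right}
{\fill (\v) circle (1.6pt);\node[\w,inner sep=2pt] at (\v) {$\p{\v}$};}
\foreach \v/\w in {O/K,O/M,P/K,P/L,Q/L,Q/M,O/R,N/R,R/K,R/M,Q/S,N/S,S/L,S/M,P/T,N/T,T/K,T/L}
\draw[orb] (\v)--(\w);
\end{tikzpicture}\hfill
\begin{tikzpicture}
\frameT
\coordinate (N) at (0.7,1.5);\coordinate (S) at (1.55,1.6);\coordinate (R) at (1.5,0.7);
\foreach \v/\w in {N/left,S/below,R/below}
{\fill (\v) circle (1.6pt);\node[\w] at (\v) {$\p{\v}$};}
\foreach \v/\w in {P/O,O/M,P/L,Q/L,Q/M,P/S,Q/S,S/L,S/N,O/R,Q/R,R/M,R/N}
\draw[orb] (\v)--(\w);
\draw[orb,dashed] (O)--(N);
\end{tikzpicture}\hfill
\begin{tikzpicture}
\frameT
\coordinate (N) at (0.55,1.5);\coordinate (S) at (1.25,1.6);\coordinate (R) at (1.7,0.7);
\foreach \v/\w in {N/above,S/below right,R/above right}
{\fill (\v) circle (1.6pt);\node[\w,inner sep=2pt] at (\v) {$\p{\v}$};}
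\foreach \v/\w in {P/O,O/M,P/L,Q/L,Q/M,P/S,O/S,S/L,S/N,O/R,Q/R,R/M,R/L}
\draw[orb] (\v)--(\w);
\draw[orb,dashed] (O)--(N);
\end{tikzpicture}
\caption{\label{fig}Schematic phase portraits: Type II (left), Type I other than $G_2/U(2)$ (middle), and $G_2/U(2)$ (right).}
\end{figure}

\begin{maintheorem}[Section \ref{sec:I}]\label{thm:I}
On a flag manifold of Type I, the K\"ahler--Einstein metric $\p N$ is an attractor and the two non-K\"ahler Einstein metrics $\p R,\p S$ are hyperbolic saddles. The other equilibria are the vertices and the attractors $\p L,\p M$. The separatrices are
\begin{align*}
\p P,\p Q&\to\p S\to\p L,\p N, & \p O,\p Q&\to\p R\to\p M,\p N &&\text{if }\F\ne G_2/U(2),\\
\p P,\p O&\to\p S\to\p L,\p N, & \p O,\p Q&\to\p R\to\p M,\p L &&\text{if }\F=G_2/U(2).
\end{align*}
Together with one orbit from $\p O$ to $\p N$ they cut $\T$ into seven regions, filled respectively by orbits $\p P\to\p L$, $\p P\to\p N$, $\p O\to\p N$, $\p O\to\p M$, $\p Q\to\p M$, $\p Q\to\p L$ and $\p Q\to\p N$. For $G_2/U(2)$ the last is replaced by $\p O\to\p L$. The six flows with $\F\ne G_2/U(2)$ are topologically equivalent, and the flow of $G_2/U(2)$ is not equivalent to them.

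As $t\to+\infty$, an orbit of metrics converges to an Einstein metric or collapses $\F$ to a symmetric space or a Borel--de Siebenthal space, with a normal metric. As $t\to-\infty$, it converges to an Einstein metric or collapses $\F$ to a point.
\end{maintheorem}

These statements depart from Theorems 1 and 2 of the arXiv version of \cite{gmpss} in two places. First, the words ``forward'' and ``backward'' are interchanged there; the direction of time above is that of Sections 5 and 6 of the same paper. Second, all seven flows of Type I are asserted there to be equivalent, and this is false. For $G_2/U(2)$ the set $\{x_3<x_1\}$ is forward invariant, by \eqref{eq:lines} below. It contains $\p R$ but not $\p N$, so only one saddle is joined to the K\"ahler--Einstein metric. In the other six cases both are.

Section \ref{sec:prelim} lists the facts about flag manifolds that we quote. Sections \ref{sec:gh} and \ref{sec:flow} contain the arguments common to both types.

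\section{Preliminaries}\label{sec:prelim}

\subsection{The Ricci flow of invariant metrics}
Let $G$ be compact, connected and simple, let $B$ be minus its Killing form, and let $K$ be a closed connected subgroup. Assume that $\m=\k^\perp$ is a sum of pairwise inequivalent irreducible $K$-modules $\m_i$, of dimensions $d_i$. This holds for flag manifolds. The invariant metrics are then $g=\sum x_iB|_{\m_i}$ with $x_i>0$. Let $[ijl]$ be the sum of $B([X,Y],Z)^2$ over $B$-orthonormal bases of $\m_i,\m_j,\m_l$; it is symmetric in its indices. The Ricci operator acts on $\m_i$ by the scalar \cite{wz,ps}
\begin{equation}\label{eq:ricci}
r_i=\frac1{2x_i}+\frac1{4d_i}\sum_{j,l}[ijl]\,\frac{x_i^2-x_j^2-x_l^2}{x_ix_jx_l},
\end{equation}
and the Ricci flow is $x_i'=-2x_ir_i$. The scalar curvature $\mathrm{scal}=\sum d_ir_i$ is constant in space, so $\mathrm{scal}'=2\sum d_ir_i^2$ \cite{hamilton}. Put $d=\sum d_i$ and $V=\prod x_i^{d_i/d}$. The scale-invariant function $\Lambda=V\,\mathrm{scal}$ satisfies
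\begin{equation}\label{eq:lyap}
\Lambda'=2V\sum d_i\,(r_i-\mathrm{scal}/d)^2,
\end{equation}
which is positive unless the metric is Einstein.

\subsection{Flag manifolds with three isotropy summands}
We recall the classification \cite{kimura}; see also \cite{ac1}. A flag manifold of \emph{Type II} is defined by two simple roots of Dynkin mark one. These manifolds are
\begin{gather*}
SU(n_1+n_2+n_3)/S(U(n_1)\times U(n_2)\times U(n_3)),\\
SO(2\ell)/U(1)\times U(\ell-1)\quad(\ell\ge4),\qquad E_6/SO(8)\times U(1)\times U(1).
\end{gather*}
Up to permutation only $[123]$ is nonzero, and the K\"ahler metrics are those in which one $x_i$ is the sum of the other two.

A flag manifold of \emph{Type I} is defined by one simple root of mark three, and $\m_j$ corresponds to the roots in which it has coefficient $\pm j$. These manifolds are listed in Table \ref{tab}. Up to permutation only $[112]$ and $[123]$ are nonzero, and the K\"ahler metrics are the multiples of $(1,2,3)$.

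The linear relations defining the K\"ahler metrics express that the K\"ahler form is closed. The Ricci form of a K\"ahler metric is closed too, so its coefficients $x_ir_i$ satisfy the same relations \cite[Chapter 8]{besse}.

\begin{table}[ht]
\caption{\label{tab}Flag manifolds $G/K$ of Type I, with groups given up to covering. The last three columns are explained in Section \ref{sec:I}.}
\small
\begin{tabular}{llllll}
$G$ & $K$ & $d_1,d_2,d_3$ & $k$ & $H$ at $\p M$ & $H$ at $\p L$\\ \hline\hline
$E_8$ & $E_6\,SU(2)\,U(1)$ & $108,54,4$ & $1/10$ & $E_7\,SU(2)$ & $E_6\,SU(3)$\\
$E_8$ & $SU(8)\,U(1)$ & $112,56,16$ & $3/10$ & $Spin(16)$ & $SU(9)$\\
$E_7$ & $SU(5)\,SU(3)\,U(1)$ & $60,30,10$ & $1/3$ & $SU(8)$ & $SU(6)\,SU(3)$\\
$E_7$ & $SU(6)\,SU(2)\,U(1)$ & $60,30,4$ & $1/6$ & $SO(12)\,SU(2)$ & $SU(6)\,SU(3)$\\
$E_6$ & $SU(3)^2\,SU(2)\,U(1)$ & $36,18,4$ & $1/4$ & $SU(6)\,SU(2)$ & $SU(3)^3$\\
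$F_4$ & $SU(3)\,SU(2)\,U(1)$ & $24,12,4$ & $1/3$ & $Sp(3)\,SU(2)$ & $SU(3)^2$\\
$G_2$ & $U(2)$ & $4,2,4$ & $3/4$ & $SO(4)$ & $SU(3)$
\end{tabular}
\end{table}

\section{A collapsing result}\label{sec:gh}

The next statement is \cite[Theorem 3.2]{gmpss}, under the standing assumption of inequivalent summands. It extends a result of Buzano \cite{buzano} on shrinking fibers.

\begin{proposition}\label{prop:gh}
Let invariant metrics $g_t$ converge to $g=\sum x_iB|_{\m_i}$, with $x_i\ge0$. Let $\h$ be the subalgebra generated by $\k$ and the $\m_i$ with $x_i=0$. Assume that its connected subgroup $H$ is closed, and let $\pi:G/K\to G/H$ be the projection. Then $(G/K,g_t)$ converges to $(G/H,d_F)$, where $d_F$ is the length distance of
\[
F(X)=\inf\{|Y|_g:\ d\pi(Y)=X\}.
\]
In particular, the limit is a point if $\h=\g$. It is $G/H$ with a normal metric if $g$ vanishes on $\h\cap\m$ and is a multiple of $B$ on $\h^\perp$.
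\end{proposition}

\begin{proof}
Let $d_g$ be the infimum of the $g$-lengths of paths, a continuous invariant pseudo-distance on $G/K$. Given $\epsilon>0$, comparing coefficients gives $(1-\epsilon)g\le g_t\le g+\epsilon B$ for large $t$. As $\epsilon\downarrow0$, the functions $d_{g+\epsilon B}$ decrease to $d_g$, by exchanging two infima. The convergence is uniform by Dini's theorem. Hence $d_{g_t}\to d_g$ uniformly.

The set $\{a\in G: d_g(K,aK)=0\}$ is a closed subgroup. It contains $K$, and it contains $\exp\m_i$ when $x_i=0$, so it contains $H$. Thus $d_g$ descends to $G/H$, where it is bounded by a multiple of the normal distance. It remains to see that $d_g=d_F$ there.

Projecting paths gives $d_F\le d_g$. Conversely, let $c$ be a $C^1$ path in $G/H$ and let $d\pi(Y)=\dot c(s)$. A curve with initial velocity $Y$ projects to one that agrees with $c$ to first order, so $d_g(c(s),c(s+h))\le h|Y|_g+o(h)$. The Lipschitz function $s\mapsto d_g(c(0),c(s))$ therefore has derivative at most $F(\dot c(s))$ almost everywhere. Integrating gives $d_g\le d_F$.
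\end{proof}

For flag manifolds $H$ has maximal rank, so it is always closed. At a vertex of $\T$ the algebra $\h$ contains two summands. It is $K$-invariant and $[123]\ne0$, so it contains the third. Hence \emph{convergence to a vertex is a collapse to a point}.

\section{Projected Ricci flow}\label{sec:flow}

Up to a constant factor, the projected Ricci flow of \cite{gmpss} is
\begin{equation}\label{eq:proj}
\dot x_i=-2f\,x_i\Big(r_i-\sum_jx_jr_j\Big),\qquad x\in\T,
\end{equation}
where $f=x_1x_2x_3$ for Type II and $f=6x_1^2x_2x_3$ for Type I. By \eqref{eq:ricci} each $fr_i$ is a polynomial, so the field is polynomial and tangent to the edges. Its interior orbits are the radial projections of the Ricci flow lines, with the same orientation, and its interior equilibria are the Einstein metrics.

We will check directly that \eqref{eq:proj} has finitely many equilibria and that one of them is an attractor on $\partial\T$. We assume both facts in this section. The two lemmas below are standard planar dynamics. The second is a form of the method of canonical regions of Markus and Peixoto \cite{markus,peixoto}.

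\begin{lemma}\label{lem:limits}
\textup{(i)} Every orbit converges to an equilibrium in each direction of time.

\textup{(ii)} Let $e$ be an equilibrium in a closed invariant set $C$. If no other orbit of $C$ converges to $e$ in forward time, then $e$ is a repeller of the flow on $C$.
\end{lemma}

\begin{proof}
(i) A limit set $\Omega$ is compact, connected and invariant. By \eqref{eq:lyap}, its points in the interior of $\T$ are equilibria. So $\Omega$ is a single point if it meets the interior, and the same holds if it contains an attractor. Otherwise it is a point or a proper arc of $\partial\T$. In the latter case, a transversal at a regular inner point of the arc cuts a thin neighborhood of $\Omega$ in two. The orbit eventually stays in this neighborhood and crosses the transversal in one direction only. It therefore cannot accumulate at both ends of the arc, a contradiction.

(ii) Let $W$ be a closed ball about $e$ containing no other equilibrium. By (i), a half-orbit that stays in $W$ converges to $e$. Suppose that points $a_n\to e$ of $C$ have backward orbits leaving $W$, and let $b_n$ be the points where these first reach $\partial W$. The times needed tend to infinity, so an accumulation point of the $b_n$ has its whole forward orbit in $W$. This contradicts the hypothesis. As $W$ is arbitrarily small, $e$ is a repeller.
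\end{proof}

A \emph{cell} is an invariant closed disc $C\subset\T$ whose interior orbits all run from an equilibrium $\alpha\in\partial C$ to a hyperbolic attractor $\omega\in\partial C$. We require each of its two \emph{sides}, the arcs of $\partial C$ from $\alpha$ to $\omega$, to consist of one orbit $\alpha\to\omega$ or of two orbits $\alpha\to e\to\omega$.

\begin{lemma}\label{lem:cells}
Suppose that two flows \eqref{eq:proj} have finite decompositions into cells, and that an isomorphism of the directed graphs formed by the sides matches the cells. Then the flows are topologically equivalent.
\end{lemma}

\begin{proof}
Fix a cell $C$. Call its sides and the closures of its interior orbits \emph{leaves}. We construct coordinates in which the leaves are vertical segments.

An attracting point of a flow on a compact metric space has a continuous Lyapunov function with values in $[0,1]$. It equals $1$ at the point, equals $0$ off the basin, and increases strictly along all remaining orbits \cite[II.5.1]{conley}. Let $\lambda_+$ be such a function on $C$ for $\omega$. By Lemma \ref{lem:limits}(ii) there is also one for $\alpha$ and the reversed flow, say $\lambda_-$. Every nonconstant orbit in $C$ starts at $\alpha$ or ends at $\omega$. Hence $\lambda=\lambda_+-\lambda_-$ maps each leaf increasingly and homeomorphically onto $[-1,1]$.

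A small ellipse about $\omega$, transversal to the field, meets each leaf once. It thus meets $C$ in an arc from side to side, which we identify with $[0,1]$. Define $s:C\setminus\{\alpha,\omega\}\to[0,1]$ by following the leaves to this arc. For $0<s_0<1$ the leaf $s=s_0$ separates $C$ into the sets $\{s<s_0\}$ and $\{s>s_0\}$, which are therefore open. So $s$ is continuous. By compactness, $(s,\lambda)$ is a homeomorphism from $C$ onto $[0,1]\times[-1,1]$ with top and bottom each collapsed to a point.

Now choose orientation-preserving homeomorphisms between corresponding edges of the two graphs. On the two sides of a cell they are given by increasing homeomorphisms $h_0,h_1$ of $[-1,1]$. Extend them over the cell by
\[
(s,\lambda)\mapsto\big(s,\,(1-s)h_0(\lambda)+sh_1(\lambda)\big).\qedhere
\]
\end{proof}

\section{Flag manifolds of type II}\label{sec:II}

In this section $\{i,j,l\}=\{1,2,3\}$. With $b_i=2[123]/d_i>0$, the Ricci flow is
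\[
x_i'=-1+b_i\,\frac{x_j^2+x_l^2-x_i^2}{2x_jx_l}.
\]
At a K\"ahler metric with $x_3=x_1+x_2$, the numbers $2x_ir_i$ are $1-b_1$, $1-b_2$, $1+b_3$. The third is the sum of the first two, so $b_1+b_2+b_3=1$.

We make the classical substitution $u_i=x_j+x_l-x_i$ for the sides of a triangle. Let $\sigma=\sum x_i=\sum u_i$. Since $x_j^2+x_l^2-x_i^2=\sigma u_i-2x_jx_l=2x_jx_l-u_ju_l$, we get
\begin{align*}
2x_1x_2x_3\,u_i'&=-u_i\,(b_ix_i\sigma+b_jx_ju_l+b_lx_lu_j)\\
&=u_i\big(2(1-b_i)x_jx_l-\sigma(b_1x_1+b_2x_2+b_3x_3)\big).
\end{align*}
The last term in the bracket does not depend on $i$ and disappears under projection. So \eqref{eq:proj} takes the form of a replicator equation \cite{hs}, in the coordinates $u_i=1-2x_i$:
\begin{equation}\label{eq:rep}
\dot u_i=u_i\Big(f_i-\sum_{m=1}^3u_mf_m\Big),\qquad f_i=\kappa_ix_jx_l,\qquad \kappa_i=1-b_i>0 .
\end{equation}
The segments $u_i=0$, which are the sides of the triangle $\p{KLM}$, are visibly invariant (compare \cite{an,gmpss}).

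\subsection{Equilibria}
On the edge $x_i=0$ we have $\dot u_j=-\kappa_iu_j(1-u_j^2)/4$, so the boundary equilibria are the vertices and the midpoints. At the midpoint of this edge the linearization in $(u_j,u_l)$ is $-\kappa_i/4$ times the identity. At the vertex $x_l=1$ it is $\dot x_i=\kappa_jx_i/2$, $\dot x_j=\kappa_ix_j/2$. Thus the midpoints are hyperbolic attractors and the vertices are hyperbolic repellers.

At an interior point at most one $u_i$ vanishes. The point is an equilibrium exactly when $\kappa_i/x_i$ takes the same value for all $i$ with $u_i\neq0$.

If no $u_i$ vanishes, this gives $x_i=\kappa_i/2$, that is, $u_i=b_i$. This is a non-K\"ahler point $\p N$ inside $\p{KLM}$. Dividing the field by $x_1x_2x_3$ replaces $f_i$ with $2\kappa_i/(1-u_i)$. The linearization at $\p N$ on the plane $\sum v_i=0$ is then $\dot v_i=b_i(2v_i/\kappa_i-c(v))$, with $c(v)$ independent of $i$. So $\sum v_i^2/b_i$ has derivative $4\sum v_i^2/\kappa_i$, and $\p N$ is a hyperbolic repeller.

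On the K\"ahler segment $u_l=0$ we have $\dot u_i=u_iu_j(\kappa_iu_i-\kappa_ju_j)/4$ and $u_i+u_j=1$. Hence there is one equilibrium inside the segment, with a positive eigenvalue along it. At this point $\kappa_i/x_i=2(\kappa_i+\kappa_j)$ and $\kappa_l/x_l=2\kappa_l$, so the other eigenvalue is $f_l-f_i=-4b_lx_1x_2x_3<0$. This gives the saddles $\p R\in\p{KM}$, $\p S\in\p{LM}$ and $\p T\in\p{KL}$.

\subsection{Topological equivalence of the flows}
The unstable separatrices lie on the sides of $\p{KLM}$, so there are no saddle connections. These sides cut $\T$ into four invariant triangles, each containing exactly one repeller. By Lemma \ref{lem:limits}, every orbit inside one of the triangles comes from its repeller. Each saddle has one stable separatrix in each of the two adjacent triangles. This gives the separatrices listed in Theorem \ref{thm:II} and the left graph of Figure \ref{fig}.

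Each of its nine regions has exactly one attractor on its boundary, so its closure is a cell. The graph does not depend on the $b_i$, and Lemma \ref{lem:cells} gives the topological equivalence.

\subsection{Gromov--Hausdorff convergence}
An interior orbit that does not converge to an Einstein metric tends to a vertex in backward time, or to a midpoint in forward time. The first case is a collapse to a point. At the midpoint of the edge $x_i=0$ we have $x_j=x_l$. Since only $[123]$ is nonzero, $\h=\k\oplus\m_i$ is a subalgebra and $(\g,\h)$ is a symmetric pair. By Proposition \ref{prop:gh} the limit is the symmetric space $G/H$ with a normal metric.

For $SU(n)$ these spaces are the Grassmannians of $n_i$-planes. For $SO(2\ell)$ they are $SO(2\ell)/U(\ell)$, twice, and $SO(2\ell)/SO(2\ell-2)\times SO(2)$. For $E_6$ all three are $E_6/SO(10)\times U(1)$. This proves Theorem \ref{thm:II}.\qed

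\section{Flag manifolds of type I}\label{sec:I}

In every row of Table \ref{tab} we have $d_1=2d_2$, and this leaves a single parameter. Put $A=[112]/d_2$ and $k=3[123]/d_2$. At the K\"ahler metric $(1,2,3)$, the numbers $2x_ir_i$ are
\[
1-A-k/3,\qquad 1+A-2k/3,\qquad 1+2[123]/d_3 .
\]
They are proportional to $1,2,3$. Hence $A=1/3$ and $2[123]/d_3=1-k$, so that $k=3d_3/(d_1+3d_3)$. We will use only that \emph{$k=3/4$ for $G_2/U(2)$, and $0<k\le1/3$ otherwise}.

At the metric $(1,y,z)$, formula \eqref{eq:ricci} now reads
\begin{gather*}
2r_1=1-\frac y6+\frac{k(1-y^2-z^2)}{6yz},\qquad
2r_2=\frac2{3y}+\frac y6+\frac{k(y^2-1-z^2)}{3yz},\\
2r_3=\frac1z+\frac{(1-k)(z^2-1-y^2)}{2yz}.
\end{gather*}
Use the coordinates $y=x_2/x_1$, $z=x_3/x_1$ on $\T$ minus the edge $\p{OP}$. After division by $x_1^3$, the flow \eqref{eq:proj} becomes
\begin{equation}\label{eq:pq}
\begin{aligned}
\dot y&=y\,p, &\qquad p&=k(z^2+3-3y^2)-2z(y-1)(y-2),\\
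\dot z&=z\,q, &\qquad q&=(3-4k-z)y^2+6y(z-1)-(3-2k)(z^2-1).
\end{aligned}
\end{equation}
The phase portrait is governed by the two identities
\begin{equation}\label{eq:lines}
p(1,z)=kz^2,\qquad q(y,1)=2(1-2k)y^2 .
\end{equation}
They show that $\{y>1\}$ is always forward invariant. So is $\{z>1\}$ if $k\le1/3$, and so is $\{z<1\}$ if $k=3/4$. We will also use a line through the K\"ahler--Einstein point $\p N=(2,3)$:
\begin{equation}\label{eq:third}
\begin{aligned}
p(y,2y-1)&=(2-y)\big(2(2y-1)(y-1)+k(2-y)\big),\\
q(y,2y-1)&=2y(2-y)(y-2k).
\end{aligned}
\end{equation}

\subsection{Equilibria}
We have $p(y,0)=3k(1-y^2)$ and $q(0,z)=(3-2k)(1-z^2)$. So the equilibria on the axes are the repeller $\p Q=(0,0)$, the attractor $\p L=(1,0)$ with eigenvalues $-6k,-6k$, and the attractor $\p M=(0,1)$ with eigenvalues $4k-4,\,4k-6$. The function $\log(x_3/x_2)$ has derivative $x_1^3(q-p)$ along \eqref{eq:proj}, which extends to the edge $x_1=0$ as $x_2^2x_3$. Hence this open edge is a single orbit from $\p P$ to $\p O$.

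\begin{lemma}\label{lem:eq}
There are exactly three interior equilibria: the hyperbolic attractor $\p N$, a hyperbolic saddle $\p S$ with $1<y<2$, and a hyperbolic saddle $\p R$ with $y<1$. Moreover, $z(\p S)<1<z(\p R)$ if $k\le1/3$, and $z(\p R)<1<z(\p S)$ if $k=3/4$.
\end{lemma}

\begin{proof}
Put $\delta=p_yq_z-p_zq_y$. An interior equilibrium with $\delta<0$ is a hyperbolic saddle. At $\p N$ we have $\delta=12(5-2k-4k^2)>0$ and the trace is $12k-42<0$, so $\p N$ is a hyperbolic attractor.

Let $D=y\partial_y+z\partial_z$. Then
\begin{equation}\label{eq:delta}
y\delta=q_z\,Dp-p_z\,Dq,\qquad z\delta=p_y\,Dq-q_y\,Dp .
\end{equation}
Computing $Dp-2p$ and $Dq-2q$ shows that, at an equilibrium,
\begin{equation}\label{eq:euler}
Dp=2z(2-y^2)-6k,\qquad Dq=6y-6+4k-y^2z .
\end{equation}
Note that $p$ is a concave quadratic in $y$ and $q$ is a concave quadratic in $z$. When $k=3/4$ we also have
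\[
q=\tfrac32(1-z)(1+z-4y)-zy^2,\qquad
zq=\tfrac32(z-1)(z-2)(3-z)-(yz-3z+3)^2 .
\]
In that case $\{q=0\}$ has two pieces in the open quadrant. One is an \emph{arc} over $0<z<1$ from $(1/4,0)$ to $\p M$, on which $y<1/2$ and $q_y<0$. The other is an \emph{oval} through $\p N$ in the strip $2\le z\le3$. It lies in $\{y>1\}$, because $2q(1,z)=-3z^2+10z-9<0$.

By \eqref{eq:lines} there is no interior equilibrium with $y=1$.

\smallskip
\emph{The region $y>1$.} Here $p/z$ increases with $z$ from $-\infty$ to $\infty$. So $\{p=0\}$ is a graph $z=\zeta(y)$ starting at $\p L$, on which $p_z>0$. By \eqref{eq:third}, $\zeta(y)-(2y-1)$ has the sign of $y-2$. For $z>3$ we have $q_z=6y-y^2-2(3-2k)z<0$. Hence, for $y>2$, we get $q(y,\zeta(y))<q(y,2y-1)<0$ and there is no equilibrium. The value $y=2$ gives $\p N$.

Let $(y,z)$ be an equilibrium with $1<y<2$, so that $z<2y-1$. We claim that $q_z>0$ and $Dp<0<Dq$.
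\begin{itemize}
\item Let $k\le1/3$. Then $q(y,2y-1)>0$ and
\[
q(y,2k)=(1-2k)\big(3(y-1)^2+4k(1-k)\big)>0 .
\]
So $z$ is the smaller root of $q(y,\cdot)$, with $q_z>0$ and $z<2k<1$. By \eqref{eq:euler}, $Dp<0$ and $Dq>(y-1)(6-2k(y+1))>0$.
\item Let $k=3/4$. The point is on the oval, so $z\ge2$, $y>3/2$ and $Dp<0$. Both $q(y,2y-1)$ and $q(y,\frac73)=\frac13(2-y)(7y-10)$ are positive. So $z$ is again the smaller root, with $q_z>0$ and $z<\frac73$. It follows that $p(y,\frac73)>0$. Since $p(1,\frac73)>0$ and $p(\frac95,\frac73)=-\frac{21}{100}$, concavity gives $y<\frac95$. Finally $Dq>6y-3-\frac73y^2$, which is positive on $[\frac32,\frac95]$.
\end{itemize}
By \eqref{eq:delta} the claim gives $\delta<0$. The function $q(y,\zeta(y))$ has derivative $-\delta/p_z$. This is positive at each of its zeros in $(1,2)$ and negative at its zero $y=2$. The function starts at $q(\p L)=-6k<0$, so it has exactly one zero in $(1,2)$. This is $\p S$.

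\smallskip
\emph{The region $y<1$.} At a zero of $p$ we have $p_y>0$, by concavity and \eqref{eq:lines}. The equation $kz^2+3k(1-y^2)=2z(1-y)(2-y)$ also gives
\begin{equation}\label{eq:bounds}
kz<2(1-y)(2-y),\qquad z>\frac{3k(1+y)}{2(2-y)}>\frac83ky,
\end{equation}
where the last inequality amounts to $16y^2-23y+9>0$. We claim that $\delta<0$ at every equilibrium.
\begin{itemize}
\item Let $k\le1/3$. Write
\[
q=2(1-2k)y^2z+(1-z)\big[3(1-y)^2+(3-2k)z-2k(1+2y^2)\big].
\]
Since $3\ge9k$ and $(3-2k)z>6ky$, the bracket exceeds $k(1-y)(7-5y)>0$. So $z>1$. Then $Dp>0$ and $q_y=4(1-2k)y+2(z-1)(3-y)>0$. Moreover $Dq<4k-1-(1-y)(5-y)$. This is negative, because $4k-1\le k<2(1-y)(2-y)$ by \eqref{eq:bounds}. Now \eqref{eq:delta} gives $\delta<0$.
\item Let $k=3/4$. The point is on the arc, so $z<1$, $q_y<0$ and $zp_z=k(z^2+3y^2-3)<0$. By \eqref{eq:bounds} we have $z>2y$, so $q_z=6y-y^2-3z<0$. Hence $\delta<0$.
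\end{itemize}
In both cases the equilibria lie on one regular arc of $\{q=0\}$, running from $\p M$, where $p<0$, to a point where $p>0$. For $k\le1/3$ this arc is the graph of the larger root of $q(y,\cdot)$ over $0<y<1$. Since $\delta<0$, the derivative of $p$ along the arc is nonzero and has the same sign at all zeros of $p$. So there is exactly one zero, which is $\p R$.
\end{proof}

\subsection{Topological equivalence of the flows}
The vertices $\p O$ and $\p P$ are degenerate equilibria, and $\p O$ is not a repeller, since the edge from $\p P$ flows into it. The next lemma is all we need to know about them. Let $J$ be the arc $\max(y,z)=8$, ordered from $(8,0)$ to $(0,8)$.

\begin{lemma}\label{lem:inf}
No interior orbit converges to a vertex in forward time. The orbits off the edge $\p{OP}$ that come from $\p O$ or $\p P$ are those that meet $J$, and they meet it once. There is $a\in J$ such that the points before $a$ come from $\p P$ and the others come from $\p O$. The orbit $\gamma$ of $a$ runs from $\p O$ to $\p N$.
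\end{lemma}

\begin{proof}
If $y\ge\max(z,8)$, then $kz<2(y-1)(y-2)$, so $p<0$. If $z\ge8$, maximizing over $y$ gives $q\le 9(z-1)^2/(z-3)-\frac32(z^2-1)<0$. Thus $\max(y,z)$ decreases strictly while it is at least $8$. With Lemma \ref{lem:limits}, this proves the first two assertions and shows that $\p P$ is a repeller.

Consider the sector $\Sigma=\{y\ge2,\ z\ge2y-1\}$ with apex $\p N$. On its two boundary rays we have, respectively,
\[
\dot y=2k(z^2-9)>0,\qquad
\dot z-2\dot y=2y(y-2)\big((2y-1)(y-2)+3ky\big)>0,
\]
the second by \eqref{eq:third}. So $\Sigma$ is forward invariant, and its orbits converge to its only equilibrium $\p N$. The backward orbits of the endpoints of $J\cap\Sigma$ remain outside $J$ and cannot cross these rays again. That of $(9/2,8)$ therefore stays in $\{z\le2y-1\}$ and comes from $\p P$. That of $(2,8)$ stays in $\{y\le2\}$ and comes from $\p O$.

The points coming from the repeller $\p P$ form an open set, so $J$ has a first point $a$ coming from $\p O$. In the part of $\T$ outside $J$, the backward orbit of $a$ separates all later points from $\p P$. These points thus come from $\p O$. It follows that $a\in J\cap\Sigma$, so $\gamma$ converges to $\p N$.
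\end{proof}

We can now locate the separatrices. By \eqref{eq:lines} and Lemma \ref{lem:eq}, the line $y=1$ prevents a connection $\p S\to\p R$, and the line $z=1$ prevents a connection $\p R\to\p S$. Loops are excluded by \eqref{eq:lyap}. So the unstable separatrices end at attractors, and the stable ones come from vertices. The two unstable separatrices of a saddle end at \emph{different} attractors. Otherwise they would bound a closed disc containing a stable separatrix but no vertex.

The unstable separatrices of $\p S$ stay in $\{y>1\}$, so they end at $\p L$ and $\p N$. Those of $\p R$ stay on its side of $z=1$. They end at $\p M$ and $\p N$ if $k\le1/3$, and at $\p M$ and $\p L$ if $k=3/4$.

In either case we obtain an arc from $\p L$ to $\p M$, namely $\p{LSNRM}$ or $\p{LRM}$, which separates $\p Q$ from $\p O$. The stable separatrices of $\p R$ lie on opposite sides of it and stay in $\{y<1\}$. Hence they come from $\p Q$ and $\p O$.

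Likewise, the arc $\p{LSNO}$, whose last piece is $\gamma$, separates $\p P$ from $\p Q$. It meets $J$ only at $a$, so by Lemma \ref{lem:inf} no orbit on the side of $\p P$ comes from $\p O$. The stable separatrix of $\p S$ on that side therefore comes from $\p P$. The other one comes from $\p Q$ or $\p O$, and it stays on the same side of $z=1$ as $\p S$. So it comes from $\p Q$ if $k\le1/3$, and from $\p O$ if $k=3/4$.

This gives the middle and right graphs of Figure \ref{fig}. Their regions are $\p{PSL}$, $\p{PSNO}$, $\p{ORM}$ and $\p{QRM}$, together with
\[
\p{ORN},\ \p{QSL},\ \p{QSNR}\quad(k\le1/3),\qquad
\p{OSN},\ \p{QRL},\ \p{OSLR}\quad(k=3/4).
\]
Each region has exactly one attractor on its boundary. Each also has exactly one vertex, except for $\p{PSNO}$, where we have just excluded $\p O$ as the backward limit of an interior orbit. By Lemma \ref{lem:limits}, the regions are cells with the limits stated in Theorem \ref{thm:I}.

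By Lemma \ref{lem:cells}, the six flows with $k\le1/3$ are topologically equivalent. An equivalence with the flow of $G_2/U(2)$ would preserve the only interior attractor $\p N$, and the number of other interior equilibria joined to it by an orbit. This number is two for $k\le1/3$ and one for $k=3/4$, so there is no such equivalence.

\subsection{Gromov--Hausdorff convergence}
An interior orbit that does not converge to an Einstein metric tends to a vertex in backward time, or to $\p M$ or $\p L$ in forward time. The first case is a collapse to a point.

For $j=2,3$, the space $\k\oplus\m_j$ corresponds to the roots in which the coefficient of the distinguished simple root is divisible by $j$. It is thus the fixed algebra of an inner automorphism of order $j$. So $\h=\k\oplus\m_2$ at $\p M$, and $G/H$ is a symmetric space. At $\p L$ we have $\h=\k\oplus\m_3$, the subalgebra obtained by deleting the distinguished root from the extended Dynkin diagram. Then $G/H$ is a Borel--de Siebenthal space \cite{bds}, and the pair $(\g,\h)$ is not symmetric since $[112]\ne0$. The groups $H$ are listed in Table \ref{tab}.

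At both points the two nonzero coefficients $x_i$ are equal. By Proposition \ref{prop:gh} the limit is $G/H$ with a normal metric. This proves Theorem \ref{thm:I}.\qed

\begin{thebibliography}{99}

\bibitem{aans} N. A. Abiev, A. Arvanitoyeorgos, Yu. G. Nikonorov and P. Siasos, \emph{The Ricci flow on generalized Wallach spaces}, arXiv:1305.0440.

\bibitem{an} N. A. Abiev and Yu. G. Nikonorov, \emph{The evolution of positively curved invariant Riemannian metrics on the Wallach spaces under the Ricci flow}, Ann. Global Anal. Geom. 50 (2016), 65--84.

\bibitem{ac1} S. Anastassiou and I. Chrysikos, \emph{The Ricci flow approach to homogeneous Einstein metrics on flag manifolds}, J. Geom. Phys. 61 (2011), 1587--1600.

\bibitem{ac2} S. Anastassiou and I. Chrysikos, \emph{Ancient solutions of the homogeneous Ricci flow on flag manifolds}, arXiv:2009.05985.

\bibitem{besse} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

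\bibitem{bds} A. Borel and J. de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. 23 (1949), 200--221.

\bibitem{buzano} M. Buzano, \emph{Ricci flow on homogeneous spaces with two isotropy summands}, Ann. Global Anal. Geom. 45 (2014), 25--45.

\bibitem{conley} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conf. Ser. in Math. 38, Amer. Math. Soc., 1978.

\bibitem{gmpss} L. Grama, R. M. Martins, M. Patr\~ao, L. Seco and L. D. Speran\c{c}a, \emph{The projected homogeneous Ricci flow and three-isotropy-summands flag manifolds}, arXiv:2004.01511.

\bibitem{hamilton} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem{hs} J. Hofbauer and K. Sigmund, \emph{Evolutionary Games and Population Dynamics}, Cambridge University Press, 1998.

\bibitem{kimura} M. Kimura, \emph{Homogeneous Einstein metrics on certain K\"ahler C-spaces}, Adv. Stud. Pure Math. 18-I (1990), 303--320.

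\bibitem{markus} L. Markus, \emph{Global structure of ordinary differential equations in the plane}, Trans. Amer. Math. Soc. 76 (1954), 127--148.

\bibitem{ps} J.-S. Park and Y. Sakane, \emph{Invariant Einstein metrics on certain homogeneous spaces}, Tokyo J. Math. 20 (1997), 51--61.

\bibitem{peixoto} M. M. Peixoto, \emph{On the classification of flows on 2-manifolds}, in: Dynamical Systems (Salvador, 1971), Academic Press, 1973, 389--419.

\bibitem{wz} M. Wang and W. Ziller, \emph{Existence and non-existence of homogeneous Einstein metrics}, Invent. Math. 84 (1986), 177--194.

\end{thebibliography}

\end{document}
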